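# Alignment and invariant measures for penalised nematic liquid crystals stirred by degenerate Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ginzburg–Landau model of nematic liquid crystal flow on the 2D and 3D torus. A white-in-time force acts on finitely many Fourier modes of the velocity, and no noise acts on the director. For every viscosity, penalisation parameter and non-zero noise amplitude, we prove that the director of every martingale solution of Leray type converges to a spatially constant vector. In particular, the director of every stationary solution is uniform. In the 2D case we determine all invariant measures and show that every solution converges in law to one of them. The main step is a controllability result of separate interest: any non-zero director field can be steered into a half-space by forcing the fluid alone.

## 1. Introduction

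A nematic liquid crystal flows like an ordinary liquid, but its elongated molecules have a preferred local orientation. Its state is described by a velocity $u$, a pressure $p$ and a director $n$. Lin and Liu [14] reduced the Ericksen–Leslie theory of these media to a Navier–Stokes equation coupled with a transported Ginzburg–Landau equation. In their model the constraint $|n|=1$ is replaced by a penalty, and defects appear as zeros of $n$.

In this paper we fix $d\in\{2,3\}$, $m\ge1$ and $\nu,\kappa>0$. On $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ we consider

$$du+\big[u\cdot\nabla u-\nu\Delta u+\nabla p+\operatorname{div}(\nabla n\odot\nabla n)\big]dt=dW,\qquad \operatorname{div}u=0,\tag{1.1}$$

$$\partial_tn+u\cdot\nabla n=\Delta n+f(n),\qquad f(n)=\kappa(1-|n|^2)n .\tag{1.2}$$

Here $u$ has mean zero, $n$ takes values in the closed unit ball of $\mathbb R^m$, and $[\nabla n\odot\nabla q]_{ij}=\partial_in\cdot\partial_jq$. The Wiener process $W$ involves finitely many Fourier modes. The cases $m=2,3$ describe nematics, and $m=1$ is the Allen–Cahn–Navier–Stokes system.

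For large $\kappa$ the unforced system has many non-uniform steady states. The basic question about the forced system is which statistically stationary states it has, and whether any of them carries a spatial pattern of the director.

The well-posedness theory of such systems is well developed. Brzeźniak, Hausenblas and Razafimandimby constructed weak solutions in [2], and strong solutions, global in 2D, in [3]. Guo, Han and Zhou [9] obtained a random attractor in 2D for additive noise in the velocity. For related two-phase models in 2D, Qiu [17] studied the existence of invariant measures. Di Primio, Scarpa and Zanella [5] proved uniqueness when sufficiently many modes are forced and the Allen–Cahn equation is highly dissipative.

For the 2D Navier–Stokes equations alone, Hairer and Mattingly [10, 11] showed that four forced modes give a unique invariant measure at every viscosity. Their result does not extend to (1.1)–(1.2). Each constant unit director is preserved by the dynamics, so Hörmander's condition fails at these states and there are several invariant measures. To our knowledge, the invariant measures of (1.1)–(1.2) have not been determined for general $\nu$ and $\kappa$, even with non-degenerate noise.

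We settle this problem. Theorem 3.6 states that, in both dimensions, the director converges to a constant vector of length one or zero. It holds for every martingale solution with a pathwise energy inequality, so no uniqueness or Markov selection is needed in 3D. Theorem 3.11 states that in 2D the invariant measures are exactly the products of the Hairer–Mattingly measure with a law on such constant vectors. Four Brownian motions suffice in 2D and twelve in 3D, and no parameter has to be small or large.

The proof has two parts. First, once the values of $n$ lie in an open half-space, the director aligns whatever the fluid does. Second, the fluid can steer every non-zero director into such a half-space. Mixing replaces $n$ by its mean, which suffices unless the mean vanishes along every controlled trajectory. We rule this out by mixing inside small balls.

Several tools come from earlier work.

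- The scaling and saturation argument of Section 5.1 is that of Agrachev and Sarychev [1], in the form given in [8].
- Nersesyan [16] proved the controllability of the Lagrangian flow of the Navier–Stokes equations by a finite-dimensional force.
- The suppression of reactions and of phase separation by a prescribed mixing flow was studied in [4, 6].
- The combination of controllability with weak–strong uniqueness in 3D goes back to Flandoli [7] and Shirikyan [19].
- The exponential weight in Section 4.1 is due to Schmalfuß [18], and was applied to liquid crystals in [3].

We close with what is not proved. For $n_0\ne0$ we show that the limit has length one with positive probability, but we do not know whether this probability equals one. This does not affect the classification of stationary states.

## 2. Preliminary results and notations

### 2.1. Functional spaces and linear operators

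We give $\mathbb T^d$ the normalised Lebesgue measure and write $\bar y$ for the mean of $y$. Let $H^k_\sigma$ be the space of divergence-free, mean-zero fields in $H^k$. Let $\Pi$ be the Leray projection and $\Lambda=(1-\Delta)^{1/2}$. For $k\in\mathbb R$ we put

$$\mathcal X_k=H^k_\sigma\times H^{k+1}(\mathbb T^d;\mathbb R^m),\qquad \|(u,n)\|_k^2=\|\Lambda^ku\|_{L^2}^2+\|\Lambda^{k+1}n\|_{L^2}^2 .$$

The scalar product $\langle\cdot,\cdot\rangle_k$ extends to a duality between $\mathcal X_{k-1}$ and $\mathcal X_{k+1}$. We identify a velocity field $\xi$ with $(\xi,0)$, and we set

$$\mathcal M_k=\{(u,n)\in\mathcal X_k:\ |n|\le1\text{ a.e.}\}.$$

The operator $\mathbf A(u,n)=(-\nu\Delta u,\Lambda^2n)$ satisfies

$$\langle\mathbf A\mathbf x,\mathbf x\rangle_k\ge c\|\mathbf x\|_{k+1}^2,\qquad\|\mathbf A\mathbf x\|_{k-1}\le C\|\mathbf x\|_{k+1}.\tag{2.1}$$

We shall also use the sets

$$\Sigma=\{e\in\mathbb R^m:\ |e|=1\}\cup\{0\},\qquad \mathcal C=\{n\in L^\infty:\ \operatorname{ess\,inf}\,n\cdot e>0\text{ for some unit vector }e\}.$$

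The set $\mathcal C$ is open in $L^\infty$.

### 2.2. The nonlinear terms

For $\mathbf x=(u,n)$ and $\mathbf y=(v,q)$ let

$$\mathbf B(\mathbf x,\mathbf y)=\big(\Pi[u\cdot\nabla v+\operatorname{div}(\nabla n\odot\nabla q)],\ u\cdot\nabla q\big),\qquad \mathbf G(\mathbf x)=(0,\ n+f(n)),$$

$$\mathbf F(\mathbf x)=\mathbf G(\mathbf x)-\mathbf B(\mathbf x,\mathbf x),\qquad\mathbf R(\mathbf x)=-\mathbf A\mathbf x+\mathbf F(\mathbf x).$$

We write $B(\xi)=\Pi(\xi\cdot\nabla\xi)$ and $[\mathbf y]=\|(v,\nabla q)\|_{L^{2d}}$. Then $[\mathbf y]\le C\|\mathbf y\|_1$, and for $d=2$ also $[\mathbf y]^4\le C\|\mathbf y\|_0^2\|\mathbf y\|_1^2$.

**Lemma 2.1.** *For $\mathbf x,\mathbf y\in\mathcal X_1$ and smooth $z\in H^0_\sigma$,*

$$\|\mathbf B(\mathbf x,\mathbf y)\|_{-1}+\|\mathbf B(\mathbf y,\mathbf x)\|_{-1}\le C[\mathbf y]\,\|\mathbf x\|_0^{1/2}\|\mathbf x\|_1^{1/2},\tag{2.2}$$

$$\langle\mathbf B(\mathbf x,\mathbf x),\mathbf x\rangle_0=0,\qquad|\langle\mathbf B(\mathbf x,\mathbf y),z\rangle_0|\le C\|\mathbf x\|_0\|\mathbf y\|_0\|\nabla z\|_{L^\infty}.\tag{2.3}$$

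*The map $\mathbf G:\mathcal M_0\to\mathcal X_{-1}$ is bounded and Lipschitz. The map $\mathbf F$ is Lipschitz on bounded sets from $\mathcal X_k$ to $\mathcal X_{k-3/2}$ for every $k\ge1$, and from $\mathcal X_2$ to $\mathcal X_1$.*

*Proof.* The left side of (2.2) is bounded by a constant times the $L^2$ norm of $|(u,\nabla n)|\,|(v,\nabla q)|$. Hence (2.2) follows from the Hölder and Gagliardo–Nirenberg inequalities.

The identity in (2.3) is the energy cancellation of [14]:

$$\int u\cdot\operatorname{div}(\nabla n\odot\nabla n)=\int(u\cdot\nabla n)\cdot\Delta n=-\int(u\cdot\nabla n)\cdot\Lambda^2n .$$

The inequality in (2.3) is an integration by parts.

The statement on $\mathbf G$ holds because $f$ is Lipschitz on the unit ball. The statements on $\mathbf F$ hold because, for $d\le3$, multiplication maps $H^k\times H^k$ into $H^{k-1/2}$ when $k\ge1$, and $H^k$ is an algebra when $k\ge2$. ∎

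### 2.3. The assumption on the noise

Let $E\subset H^0_\sigma$ be a finite-dimensional space of trigonometric polynomials. Put $E_0=E$, and let $E_{j+1}$ be the largest linear space contained in the convex cone

$$\{\eta-B(\xi_1)-\dots-B(\xi_l):\ l\ge0,\ \eta,\xi_i\in E_j\}.$$

**Assumption 2.2.** $W$ is an $E$-valued Wiener process whose covariance is invertible on $E$, and $\bigcup_jE_j$ is dense in $H^2_\sigma$.

This assumption is in force throughout the paper.

**Remark 2.3.** Let $\mathcal K=-\mathcal K\subset\mathbb Z^d\setminus\{0\}$ be a finite set which generates the group $\mathbb Z^d$. If $d=2$, suppose also that $\mathcal K$ contains two vectors of different lengths. Let $E$ consist of all fields in $H^0_\sigma$ with Fourier support in $\mathcal K$. Then the density condition holds; see [1] and [10, Section 4] for $d=2$, and [16] for $d=3$. Examples are $\{\pm(1,0),\pm(1,1)\}$, with $\dim E=4$, and $\{\pm e_1,\pm e_2,\pm e_3\}$, with $\dim E=12$.

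For a continuous $E$-valued path $Z$ we write the system as

$$\frac d{dt}(X-Z)=\mathbf R(X),\qquad X=(u,n).\tag{2.4}$$

A *control* is a continuous, piecewise affine path $\zeta:[0,\infty)\to E$ with $\zeta_0=0$.

**Lemma 2.4.** *Let $k\in\{1,2\}$, $\mathbf x\in\mathcal M_k$, and let $\zeta$ be a control. Then (2.4) with $Z=\zeta$ has a unique maximal solution $\Theta_\cdot(\mathbf x,\zeta)\in C([0,T_*);\mathcal M_k)$ starting from $\mathbf x$. Moreover:*

1. *It is continuous on $(0,T_*)$ with values in every $\mathcal X_j$.*
2. *If $T_*<\infty$, it is unbounded in $\mathcal X_k$.*
3. *If $t<T_*$, then $\Theta_t(\cdot,\zeta)$ is defined and continuous near $\mathbf x$ in $\mathcal M_k$.*

*Proof.* By Lemma 2.1, $\mathbf F$ loses fewer than two derivatives. The standard theory of semilinear parabolic equations [12, Chapter 3] therefore applies on each interval where $\dot\zeta$ is constant, and a bootstrap gives (1). The bound $|n|\le1$ persists because $|n|^2$ is a subsolution of $\partial_ty+u\cdot\nabla y=\Delta y+2\kappa y(1-y)$. ∎

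## 3. Long time behaviour of martingale solutions

### 3.1. Definition of solutions

**Definition 3.1.** A *weak solution driven by* $Z$ is a weakly continuous path $X:[0,\infty)\to\mathcal M_0$ with the following properties. It belongs to $L^2_{\rm loc}([0,\infty);\mathcal X_1)$, it satisfies (2.4) in $\mathcal X_{-1}$, and

$$\|X_t-Z_t\|_0^2\le\|X_s-Z_s\|_0^2+2\int_s^t\langle\mathbf R(X_r),X_r-Z_r\rangle_0\,dr\quad\text{for all }t\ge s,\tag{3.1}$$

for $s=0$ and for almost every $s>0$. A time $s$ for which (3.1) holds is called *admissible*.

The integral in (3.1) is finite by (2.3). By (2.2), $\mathbf R(X)\in L^{4/d}_{\rm loc}([0,\infty);\mathcal X_{-1})$. In particular, if $d=2$, then $X$ is continuous in $\mathcal X_0$ and (3.1) is an equality for every $s$.

**Definition 3.2.** A *martingale solution* consists of a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, an $(\mathcal F_t)$-Wiener process $W$ with the prescribed covariance, and an adapted process $X=(u,n)$ such that:

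1. almost surely, $X$ is a weak solution driven by $W$;
2. $\displaystyle\lim_{R\to\infty}\ \sup_{t\ge0}\int_t^{t+1}\mathbb P(\|X_s\|_1>R)\,ds=0$.

It is *stationary* if the law of $X_{t+\cdot}$ does not depend on $t$.

For a stationary process, (2) follows from (1). Thus no moment condition is imposed on stationary solutions.

**Proposition 3.3.** *For every $\mathbf x\in\mathcal M_0$ there is a martingale solution with $X_0=\mathbf x$. For every continuous $Z$ there is also a weak solution driven by $Z$ and starting from $\mathbf x$.*

The proof is standard and is given in Appendix A.

### 3.2. Alignment of the director: 2D and 3D cases

We begin with two pathwise results, which are proved in Section 4.

**Proposition 3.4.** *Let $X$ be a weak solution driven by $Z$, let $s$ be admissible, and let $I=[s,s+T]$. Let $Y\in C(I;\mathcal M_0)\cap L^2(I;\mathcal X_1)$ solve (2.4) with a continuous path $Z'$ in place of $Z$. If $d=3$, assume also that $Y\in C(I;\mathcal X_1)$. If $\sup_I\|Z-Z'\|_0\le1$, then*

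$$\sup_I\|X-Y\|_0^2+\int_I\|X-Y\|_1^2\,dt\le C_Y\Big(\|X_s-Y_s\|_0^2+\sup_I\|Z-Z'\|_0^2\Big).$$

*Apart from the fixed parameters, $C_Y$ depends only on $T$, $\sup_I\|Y\|_0$ and $\int_I[Y]^4dt$.*

**Proposition 3.5.** *There are $C_0,\gamma>0$, depending only on $d,m,\kappa$, such that every weak solution $(u,n)$ has the following properties.*

1. *If $1\le t-s\le2$, then $\|n_t\|_{L^\infty}\le C_0\|n_s\|_{L^2}$.*
2. *If $n_{t_0}\in\mathcal C$, then $n_t\in\mathcal C$ for all $t\ge t_0$. Moreover, there is a unit vector $n_\infty$ with $\sup_{t\ge0}e^{\gamma t}\|n_t-n_\infty\|_{L^\infty}<\infty$.*

Our first main result is the following.

**Theorem 3.6.** *Let $d\in\{2,3\}$, $m\ge1$, $\nu,\kappa>0$, and let Assumption 2.2 hold. For every martingale solution there is a $\Sigma$-valued random variable $n_\infty$ such that:*

1. *$\mathbb E\|n_t-n_\infty\|_{L^\infty}\to0$ as $t\to\infty$.*
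2. *Almost surely on $\{n_\infty\ne0\}$, $\ \sup_{t\ge0}e^{\gamma t}\|n_t-n_\infty\|_{L^\infty}<\infty$.*
3. *$\mathbb P(n_\infty\ne0)>0$, unless $n_0=0$ almost surely.*
4. *If the solution is stationary, then almost surely $n_t=n_\infty$ for all $t$. In this case $u$ is a stationary solution of the stochastic Navier–Stokes equations.*

The proof relies on the following controllability result, which is proved in Section 5.

**Proposition 3.7.** *Let $\mathbf x=(u,n)\in\mathcal M_1$ with $n\ne0$. There are a control $\zeta$ and a time $T\in(0,T_*)$ such that the director of $\Theta_T(\mathbf x,\zeta)$ belongs to $\mathcal C$.*

Given a martingale solution, and given $R,\varepsilon>0$, we put

$$\mathcal A=\{n_t\in\mathcal C\text{ for some }t\ge0\},\qquad K_{R,\varepsilon}=\{(u,n)\in\mathcal M_1:\ \|(u,n)\|_1\le R,\ \|n\|_{L^2}\ge\varepsilon\}.$$

By Proposition 3.5 it suffices to consider integer $t$ in the definition of $\mathcal A$. Hence $\mathcal A$ belongs, up to a null set, to the $\sigma$-field generated by $\bigcup_t\mathcal F_t$.

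**Lemma 3.8.** *For all $R,\varepsilon>0$ there is $p_0>0$ such that, for almost every $s\ge 0$,*

$$\mathbb P(\mathcal A\mid\mathcal F_s)\ge p_0\,\mathbf 1_{\{X_s\in K_{R,\varepsilon}\}}\quad\text{a.s.}$$

*Proof.* Fix $\mathbf y\in K_{R,\varepsilon}$, and take $\zeta$ and $T$ from Proposition 3.7. Let $N_t$ be the director of $\Theta_t(\mathbf y,\zeta)$. It is continuous in $H^2\subset L^\infty$. So there are a unit vector $e$ and $a\in(0,T)$ with $N_t\cdot e\ge2a$ for $t\in[T-a,T]$.

We apply Proposition 3.4 with $Y_{s+t}=\Theta_t(\mathbf y,\zeta)$ and $Z'_{s+t}=W_s+\zeta_t$. This gives $\delta=\delta(\mathbf y)>0$ such that the conditions

$$s\text{ is admissible},\qquad\|X_s-\mathbf y\|_0<\delta,\qquad\sup_{t\le T}\|W_{s+t}-W_s-\zeta_t\|_0<\delta\tag{3.2}$$

imply $\int_0^T\|n_{s+t}-N_t\|_{L^\infty}^2dt<a^3$. Then $\|n_{s+t}-N_t\|_{L^\infty}<a$ for some $t\in[T-a,T]$, and so $\mathcal A$ occurs.

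The last event in (3.2) is independent of $\mathcal F_s$. Its probability does not depend on $s$, and it is positive because the Wiener measure has full support.

By weak lower semicontinuity, (3.1) holds for all $t\ge s$ as soon as it holds for almost all such $t$. Hence admissibility is jointly measurable in $(s,\omega)$. By Fubini's theorem, almost every $s$ is almost surely admissible.

Finally, $K_{R,\varepsilon}$ is compact in $\mathcal X_0$. We cover it by finitely many of the balls in (3.2), and let $p_0$ be the smallest of the corresponding probabilities. ∎

*Proof of Theorem 3.6.* On $\mathcal A$ let $n_\infty$ be the unit vector from Proposition 3.5. On $\mathcal A^c$ let $n_\infty=0$. Then (2) holds, and $\mathbb E[\mathbf 1_{\mathcal A}\|n_t-n_\infty\|_{L^\infty}]\to0$ by dominated convergence.

By Lemma 3.8, for almost every $s$,

$$\mathbb P(\mathcal A^c\cap\{X_s\in K_{R,\varepsilon}\})\le p_0^{-1}\,\mathbb E\big[\mathbf 1_{\mathcal A^c}\,\mathbb P(\mathcal A\mid\mathcal F_s)\big].$$

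The right side tends to zero as $s\to\infty$, because $\mathbb P(\mathcal A\mid\mathcal F_s)\to\mathbf 1_{\mathcal A}$ in $L^1(\Omega)$. Proposition 3.5(1) and the bound $|n|\le1$ give

$$\mathbb E\big[\mathbf 1_{\mathcal A^c}\|n_{t+2}\|_{L^\infty}\big]\le C_0\int_t^{t+1}\Big(\varepsilon+\mathbb P(\|X_s\|_1>R)+\mathbb P(\mathcal A^c\cap\{X_s\in K_{R,\varepsilon}\})\Big)ds .$$

We let $t\to\infty$, and then $R\to\infty$ and $\varepsilon\to0$. This proves (1).

Suppose that $\mathbb P(\mathcal A)=0$. We use Lemma 3.8 with $R=j$ and $\varepsilon=1/j$ for all $j\in\mathbb N$. It shows that $n_s=0$ almost surely for almost every $s$. By weak continuity $n_0=0$, which proves (3).

If $X$ is stationary, then $\mathbb E\|n_{t+r}-n_t\|_{L^2}$ does not depend on $t$. By (1) it tends to zero, so it vanishes. Thus $n$ is constant in time and equals $n_\infty$. The elastic stress in (1.1) is then zero, and (4) follows. ∎

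**Remark 3.9.** Some condition on $E$ is necessary. Let $m\ge2$ and $\kappa>1$, and suppose that all forced fields have the form $a(x_1)e_2$. Let $u=u_2(t,x_1)e_2$ be the stationary solution of $du=\nu\Delta u\,dt+dW$, and let

$$n=\sqrt{1-1/\kappa}\,(\cos x_1,\sin x_1,0,\dots,0).$$

Then $(u,n)$ is a stationary solution with a non-uniform director.

**Remark 3.10.** For $m=3$, the model in [2, 3] also contains a term $(n\times h)\circ d\beta$ in the director equation. If $h$ is constant, this term is removed by the rotation $n=e^{\beta_tG}\tilde n$, where $Ga=a\times h$. Theorem 3.6 then applies to $(u,\tilde n)$.

### 3.3. Classification of the invariant measures: 2D case

Let $d=2$. By Propositions 3.3 and 3.4, the weak solution is unique and depends continuously on $(\mathbf x,Z)$. Hence (1.1)–(1.2) defines a Feller semigroup $(P_t)$ on $\mathcal M_0$.

In this subsection $\mathcal K$ is as in Remark 2.3, and

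$$W_t=\sum_k\sigma_k\,k^\perp\big(\beta_k(t)\cos k\cdot x+\beta_k'(t)\sin k\cdot x\big).\tag{3.3}$$

The sum contains one vector from each pair $\pm k\in\mathcal K$. All $\sigma_k$ are non-zero, and $\beta_k,\beta_k'$ are independent Brownian motions.

Let $(Q_t)$ be the semigroup of the Navier–Stokes equations with this noise. By [10, 11] it has a unique invariant probability measure $\mu$. Moreover, there is $c>0$ such that for every $R>0$ and every bounded Lipschitz function $\psi$ on $H^0_\sigma$,

$$\sup_{\|u\|_{H^1}\le R}\Big|Q_t\psi(u)-\int\psi\,d\mu\Big|\le C_Re^{-ct}\big(\|\psi\|_\infty+\operatorname{Lip}\psi\big).\tag{3.4}$$

**Theorem 3.11.** *Let $d=2$, $m\ge1$, $\nu,\kappa>0$, and let $W$ be given by (3.3).*

1. *For every $\mathbf x\in\mathcal M_0$, the law of the solution starting from $\mathbf x$ converges weakly to $\mu\otimes\pi_{\mathbf x}$, where $\pi_{\mathbf x}$ is the law of $n_\infty$.*
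2. *The invariant probability measures of $(P_t)$ are exactly the measures $\mu\otimes\pi$, with $\pi$ a probability measure on $\Sigma$.*
3. *The ergodic ones are exactly the measures $\mu\otimes\delta_e$, $e\in\Sigma$.*

*Proof.* Let $\varphi$ be bounded and Lipschitz on $\mathcal M_0$, and put $\hat\varphi(e)=\int\varphi(u,e)\,\mu(du)$. For $e\in\Sigma$ we have

$$P_t\varphi(u,e)=Q_t[\varphi(\cdot,e)](u).\tag{3.5}$$

Fix $\varepsilon>0$. Choose $R$ so that the supremum in Definition 3.2(2) is less than $\varepsilon$. By (3.4) and (3.5) there is $T$ such that

$$|P_r\varphi(u,e)-\hat\varphi(e)|\le\varepsilon\qquad\text{for }r\ge T,\ \|u\|_{H^1}\le R,\ e\in\Sigma.$$

The function $(r,\mathbf y)\mapsto P_r\varphi(\mathbf y)$ is uniformly continuous on the set $[T,T+1]\times\{\mathbf y\in\mathcal M_1:\|\mathbf y\|_1\le R+1\}$, which is compact for the topology of $\mathcal X_0$. On the event $\{\|X_s\|_1\le R\}$, interpolation gives

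$$\|X_s-(u_s,n_\infty)\|_0^2\le(R+1)\|n_s-n_\infty\|_{L^2}.$$

By Theorem 3.6 the right side tends to zero in probability. For $t\ge T+1$, the Markov property gives

$$\mathbb E\varphi(X_t)=\int_T^{T+1}\mathbb E\,P_r\varphi(X_{t-r})\,dr .$$

Therefore

$$\limsup_{t\to\infty}|\mathbb E\varphi(X_t)-\mathbb E\hat\varphi(n_\infty)|\le\varepsilon+2\varepsilon\|\varphi\|_\infty .$$

This proves (1).

Each $\mu\otimes\pi$ is invariant by (3.5). Conversely, if $\varrho$ is invariant, then (1) and dominated convergence give $\varrho=\mu\otimes\int\pi_{\mathbf x}\,\varrho(d\mathbf x)$. This proves (2). The ergodic measures are the extreme invariant measures, so (3) follows. ∎

## 4. Basic estimates for weak solutions

### 4.1. Proof of Proposition 3.4

Put $V=X-Z$ and $V'=Y-Z'$. On $I$ we have $V\in L^2(\mathcal X_1)$ and $\dot V'\in L^2(\mathcal X_{-1})$. Also $\dot V\in L^{4/d}(\mathcal X_{-1})$, while $V'$ lies in the dual space: $L^2(\mathcal X_1)$ if $d=2$, and $L^4(\mathcal X_1)$ if $d=3$.

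By truncating Fourier series, we see that the product rule applies to $\langle V,V'\rangle_0$ and to $\|V'\|_0^2$. We combine these two identities with (3.1). With $w=X-Y$ and $z=Z-Z'$ this gives

$$\|w_t-z_t\|_0^2\le\|w_s-z_s\|_0^2+2\int_s^t\langle\mathbf R(X)-\mathbf R(Y),w-z\rangle_0\,dr,$$

where

$$\mathbf R(X)-\mathbf R(Y)=-\mathbf Aw-\mathbf B(w,w)-\mathbf B(w,Y)-\mathbf B(Y,w)+\mathbf G(X)-\mathbf G(Y).$$

By (2.1) and Lemma 2.1, the pairing of this expression with $w$ is at most

$$-c\|w\|_1^2+C[Y]\,\|w\|_0^{1/2}\|w\|_1^{3/2}+C\|w\|_0\|w\|_1 .$$

All norms on $E$ are equivalent, so the pairing with $z$ is bounded in modulus by

$$C\|z\|_0\|w\|_0\big(1+\|w\|_0+\|Y\|_0\big).$$

Let $\phi=1+\|Y\|_0+[Y]^4$, which is integrable on $I$, and let $b=\sup_I\|z\|_0^2\le1$. Young's inequality gives

$$\|w_t-z_t\|_0^2+b+c\int_s^t\|w\|_1^2dr\le\Psi(t):=\|w_s-z_s\|_0^2+b+C\int_s^t\phi\,\big(\|w-z\|_0^2+b\big)dr .$$

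Hence $\Psi'\le C\phi\Psi$, so the weighted function $\Psi(t)\exp(-C\int_s^t\phi\,dr)$ is non-increasing. The proposition follows. ∎

### 4.2. Proof of Proposition 3.5

Every linear combination of the components of $n$ solves

$$\partial_ty+u\cdot\nabla y=\Delta y+\lambda y,\qquad \lambda:=\kappa(1-|n|^2)\in[0,\kappa].\tag{4.1}$$

We consider solutions which, on bounded time intervals, are bounded and belong to $L^2(H^1)$. In this class $uy\in L^2_{t,x}$, so $\partial_ty\in L^2(H^{-1})$. Testing with negative parts then gives the comparison principle.

Let $U_{s,t}$ be the solution operator of (4.1) with $\lambda=0$. It preserves means, and

$$\|U_{s,t}(y-\bar y)\|_{L^2}\le e^{-(t-s)}\|y-\bar y\|_{L^2},\qquad\|U_{s,s+1}y\|_{L^\infty}\le C_d\|y\|_{L^1}.$$

The second bound is Nash's estimate, whose constant does not depend on the divergence-free drift; see [15] and [4]. It extends from smooth drifts to $u$ by mollification and uniqueness.

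By comparison, a solution of (4.1) satisfies $|y_t|\le e^{\kappa(t-s)}U_{s,t}|y_s|$. This proves (1).

The two bounds on $U$ imply

$$\|U_{s,s+t+2}\,y-\bar y\|_{L^\infty}\le2C_d^2e^{-t}\|y\|_{L^1}.$$

Also $y_t\ge U_{s,t}y_s$ if $y_s\ge0$. So there is $T_0=T_0(d)$ such that every solution of (4.1) with $y_s\ge0$ satisfies

$$\tfrac12\,\bar y_s\le y_{s+T_0}\le\tfrac32e^{\kappa T_0}\,\bar y_s .\tag{4.2}$$

Now suppose that $\rho:=n\cdot e\ge\rho_0>0$ at time $t_0$, where $|e|=1$. Since $\lambda\ge0$, this bound persists. In particular $n_t\in\mathcal C$ for $t\ge t_0$.

We apply Hopf's oscillation argument [13] to $q=n/\rho$. Fix $s\ge t_0$ and a component $q_i$. Let $a$ and $b$ be its essential infimum and supremum at time $s$. The functions

$$y^1=n_i-a\rho,\qquad y^2=b\rho-n_i$$

are non-negative solutions of (4.1) from time $s$ on. Hence $q_i$ stays in $[a,b]$.

Put $\theta=\frac13e^{-\kappa T_0}$. By (4.2), applied to $y^1$, $y^2$ and $\rho$, at time $s+T_0$ we have

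$$q_i-a\ge\theta\,\bar y^1_s/\bar\rho_s,\qquad b-q_i\ge\theta\,\bar y^2_s/\bar\rho_s .$$

Since $\bar y^1_s+\bar y^2_s=(b-a)\bar\rho_s$, the oscillation of $q_i$ is multiplied by at most $1-\theta$. Therefore

$$\|q_t-q_\infty\|_{L^\infty}\le Ce^{-\gamma_1t}$$

for a constant vector $q_\infty$ and some $\gamma_1=\gamma_1(d,\kappa)>0$. Note that $q_\infty\cdot e=1$.

The function $r=|q_\infty|\rho$ is bounded, is at least $\rho_0$, and solves (4.1). Moreover $|n|^2=r^2+O(e^{-\gamma_1t})$. Thus

$$(\partial_t+u\cdot\nabla-\Delta)(r-1)=-\kappa r(1+r)(r-1)+O(e^{-\gamma_1t}).$$

The damping coefficient is at least $\kappa\rho_0$, so $r\to1$ uniformly by comparison. The coefficient is then eventually at least $\kappa$. A second comparison gives $\|r-1\|_{L^\infty}\le Ce^{-\gamma t}$ with $\gamma=\frac12\min(\gamma_1,\kappa)$.

Since $n=rq/|q_\infty|$, part (2) holds with $n_\infty=q_\infty/|q_\infty|$. ∎

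## 5. Controllability of the director

In this section we prove Proposition 3.7. Let $\mathcal N$ be the set of $\mathbf x\in\mathcal M_2$ such that the director of $\Theta_t(\mathbf x,\zeta)$ lies outside $\mathcal C$ for every control $\zeta$ and every $t\in[0,T_*)$. It has the following properties.

- $\mathcal N$ is closed in $\mathcal X_2$, by Lemma 2.4(3).
- If $\mathbf x\in\mathcal N$ and $t<T_*$, then $\Theta_t(\mathbf x,\zeta)\in\mathcal N$, because controls can be concatenated.
- Smooth elements are dense in $\mathcal N$, because $\Theta_t(\mathbf x,0)\to\mathbf x$ as $t\to0$.

We shall show that every element of $\mathcal N$ has director zero.

### 5.1. Control of the velocity

**Lemma 5.1.** *Let $\mathbf x\in\mathcal M_2$ and $\xi\in H^0_\sigma$ be smooth, and let $\eta\in E$. For small $\delta>0$, the solution $Y$ with initial value $\mathbf x+\delta^{-1/2}\xi$ and control $\zeta_t=t\eta/\delta$ exists on $[0,\delta]$. Moreover,*

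$$Y_\delta-\delta^{-1/2}\xi\to\mathbf x+\eta-B(\xi)\quad\text{in }\mathcal X_2\text{ as }\delta\to0 .$$

*Proof.* Put $a=\delta^{-1/2}$ and $\mathbf b_t=\mathbf x+\frac t\delta(\eta-B(\xi))$, and write $Y=a\xi+\mathbf b+w$. We have

$$\mathbf F(a\xi+\mathbf y)=\mathbf F(\mathbf y)-a\mathbf L\mathbf y-a^2B(\xi),\qquad \mathbf L(v,q):=\big(\Pi(\xi\cdot\nabla v+v\cdot\nabla\xi),\ \xi\cdot\nabla q\big).$$

Therefore

$$\dot w+\mathbf Aw=-a\mathbf A\xi-\mathbf A\mathbf b-a\mathbf L\mathbf b-a\mathbf Lw+\mathbf F(\mathbf b+w),\qquad w_0=0 .$$

On $[0,\delta]$ the path $\mathbf b$ is bounded in every $\mathcal X_j$, uniformly in $\delta$. By the Leibniz rule and $\operatorname{div}\xi=0$, we have $|\langle\mathbf Lw,w\rangle_2|\le C\|w\|_2^2$.

As long as $\|w\|_2\le1$, Lemma 2.1 gives $\langle\mathbf F(\mathbf b+w),w\rangle_2\le C\|w\|_3$. This term is absorbed by (2.1), and we obtain $\frac d{dt}\|w\|_2^2\le C(1+a)$. Hence $\|w\|_2^2\le C\delta^{1/2}$.

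For small $\delta$ the threshold $1$ is thus never reached. The solution exists on $[0,\delta]$ by Lemma 2.4(2), and the limit follows. ∎

**Corollary 5.2.** *There is a closed set $\mathcal D\subset H^3$ such that $\mathcal N=H^2_\sigma\times\mathcal D$.*

*Proof.* Lemma 5.1 with $\xi=0$, and the density of smooth elements, give $\mathcal N+E_0\subset\mathcal N$.

Suppose that $\mathcal N+E_j\subset\mathcal N$. Let $\xi\in E_j$, let $\mathbf x\in\mathcal N$ be smooth, and take $\eta=0$ in Lemma 5.1. The points $\mathbf x+\delta^{-1/2}\xi$, $Y_\delta$ and $Y_\delta-\delta^{-1/2}\xi$ belong, in turn, to $\mathcal N$. So $\mathbf x-B(\xi)\in\mathcal N$, and by density this holds for all $\mathbf x\in\mathcal N$.

Iterating, we get $\mathcal N+E_{j+1}\subset\mathcal N$. By Assumption 2.2, $\mathcal N+H^2_\sigma\subset\mathcal N$. ∎

### 5.2. Prescribed flows and weak limits

Let $\mathcal D_\infty$ be the set of smooth elements of $\mathcal D$. It is dense in $\mathcal D$. For a smooth $v\in H^0_\sigma$, let $S^v_t$ be the semiflow of

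$$\partial_tq+v\cdot\nabla q=\Delta q+f(q)$$

on $\{q\in L^\infty:|q|\le1\}$. We write $S_t=S^0_t$.

The next lemma removes the elastic reaction of the director on the fluid, which could otherwise undo the mixing.

**Lemma 5.3.** *If $n\in\mathcal D_\infty$, then $S^v_tn\in\mathcal D_\infty$ for all $t\ge0$.*

*Proof.* Let $\delta=t/J$ with $J\in\mathbb N$. We run the unforced system from $(v,n)$, and at each time $j\delta$ we reset the velocity to $v$. By Corollary 5.2, the resulting path $(u,N)$ stays in $\mathcal N$ as long as it exists.

Put $w=u-v$ and $q_r=N_r-S^v_rn$, and suppose that $\|(w,q)\|_2\le1$ up to the time considered. The constants below do not depend on $\delta$.

By Lemma 2.1, $\partial_rw-\nu\Delta w$ is bounded in $H^1$ between resets. Hence $\frac d{dr}\|w\|_{H^2}^2\le C$. Since $w$ vanishes after each reset, $\|w\|_{H^2}^2\le C\delta$.

Next,

$$\partial_rq-\Delta q=-v\cdot\nabla q-w\cdot\nabla N+f(N)-f(S^v_rn).$$

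The $H^2$ norm of the right side is at most $C(\|q\|_{H^3}+\|w\|_{H^2})$. Thus

$$\frac d{dr}\|q\|_{H^3}^2\le C\big(\|q\|_{H^3}^2+\delta\big),$$

and $\|q\|^2_{H^3}\le C\delta$ by Gronwall's lemma.

For large $J$ the path therefore exists on $[0,t]$, and $N_t\to S^v_tn$ in $H^3$ as $J\to\infty$. The claim follows because $\mathcal D$ is closed. ∎

Let $\mathcal D^*$ be the closure of $\mathcal D_\infty$ in the weak topology of $L^2$. This topology is metrisable on $\{|n|\le1\}$.

**Lemma 5.4.**

1. *$S_t\mathcal D^*\subset\mathcal D_\infty$ for $t>0$, and every smooth element of $\mathcal D^*$ lies in $\mathcal D_\infty$.*
2. *If $n\in\mathcal D_\infty$ and $\Phi_s$ is the flow of a smooth $v\in H^0_\sigma$, then $n\circ\Phi_s\in\mathcal D^*$ for all $s\ge0$.*

*Proof.* (1) Let $n_j\in\mathcal D_\infty$ converge weakly to $n$. By Duhamel's formula,

$$\|S_tn_j-S_tn\|_{L^2}\le\|e^{t\Delta}(n_j-n)\|_{L^2}+C\int_0^t\|S_rn_j-S_rn\|_{L^2}\,dr .$$

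The first term on the right is bounded, and it tends to zero for each $t>0$. Gronwall's lemma and dominated convergence give $S_tn_j\to S_tn$ in $L^2$.

Since $|S_rn_j|\le1$, parabolic regularity bounds $S_tn_j$ in $H^4$ uniformly in $j$. So the convergence holds in $H^3$, and $S_tn\in\mathcal D_\infty$ by Lemma 5.3. If $n$ is smooth, then $S_tn\to n$ in $H^3$ as $t\to0$, so $n\in\mathcal D_\infty$.

(2) The function $q^\delta_s=S^{-v/\delta}_{\delta s}n$ lies in $\mathcal D_\infty$ and solves

$$\partial_sq-v\cdot\nabla q=\delta\big(\Delta q+f(q)\big).$$

The function $q^0_s=n\circ\Phi_s$ solves the same equation with $\delta=0$. On bounded intervals of $s$,

$$\frac d{ds}\|q^\delta-q^0\|_{L^2}^2\le2\delta\int\big(\Delta q^0+f(q^\delta)\big)\cdot(q^\delta-q^0)\le C\delta .$$

Hence $q^\delta_s\to n\circ\Phi_s$ in $L^2$. ∎

### 5.3. A rigidity result

We use the Riemann–Lebesgue lemma in the following form. Let $\chi$ be a real function on a measurable set $O\subset\mathbb T^d$, and suppose that the image of Lebesgue measure under $\chi$ is absolutely continuous. Then

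$$e^{iks\chi}\rightharpoonup0\quad\text{weakly-}*\text{ in }L^\infty(O)\text{ as }s\to\infty,\qquad k\ne0.\tag{5.1}$$

**Lemma 5.5.** *Let $g(a)=|a|^2a$ for $a\in\mathbb R^m$. For every $n\in\mathcal D^*$ we have $\int n=0$ and $\int g(n)=0$.*

*Proof.* Let $n\in\mathcal D_\infty$ and $i\ne j$. Lemma 5.4(2), with $v=(\sin x_j)e_i$, shows that $n(x+s\sin x_j\,e_i)\in\mathcal D^*$.

We expand $n$ in a Fourier series in $x_i$ and use (5.1). As $s\to\infty$, these functions converge weakly to the average of $n$ over $x_i$. This average is smooth, so it lies in $\mathcal D_\infty$.

Repeating this for every $i$, we find that the constant $\bar n$ lies in $\mathcal D$. Non-zero constants belong to $\mathcal C$, so $\bar n=0$. This property passes to $\mathcal D^*$.

Now let $n\in\mathcal D^*$. For $t>0$ the function $S_tn$ has mean zero, so

$$0=\frac d{dt}\int S_tn=-\kappa\int g(S_tn).$$

As $t\to0$, $S_tn\to n$ in $L^2$ with $|S_tn|\le1$. This gives $\int g(n)=0$. ∎

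**Lemma 5.6.** $\mathcal D\subset\{0\}$.

*Proof.* Let $n\in\mathcal D_\infty$. Take any point of $\mathbb T^d$ as the origin, and let $O_r$ be the ball of radius $r<1$ around it. Put

$$\chi(x)=\exp\big(-1/(r^2-|x|^2)\big)\ \text{ in }O_r,\qquad\chi=0\ \text{ elsewhere.}$$

The field $v=\chi\,(x_1e_2-x_2e_1)$ is smooth, divergence free and has mean zero. Its flow rotates each point by the angle $s\chi(x)$ in the $(x_1,x_2)$ plane.

For $x\in O_r$, let $\langle\cdot\rangle(x)$ denote the average over the circle described by $x$ under these rotations. We expand $n$ in a Fourier series in the angle and use (5.1). Then $n\circ\Phi_s$ converges weakly to the function which equals $\langle n\rangle$ in $O_r$ and $n$ elsewhere.

This limit lies in $\mathcal D^*$. Applying Lemma 5.5 to it and to $n$, and subtracting, we get

$$\int_{O_r}\big(\langle g(n)\rangle-g(\langle n\rangle)\big)\,dx=0.\tag{5.2}$$

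In $O_r$ we have

$$n-\langle n\rangle=x_1\partial_1n(0)+x_2\partial_2n(0)+O(r^2),\qquad\langle n\rangle=n(0)+O(r).$$

Expanding $g$ around $\langle n\rangle$ and averaging gives

$$\langle g(n)\rangle-g(\langle n\rangle)=\frac{x_1^2+x_2^2}4\sum_{i=1}^2g''(n(0))[\partial_in(0),\partial_in(0)]+O(r^3).$$

We insert this into (5.2), divide by $r^{d+2}$, and let $r\to0$. It follows that

$$\sum_{i=1}^2g''(n)[\partial_in,\partial_in]=0\quad\text{at the origin.}$$

Now $g''(a)[b,b]=2|b|^2a+4(a\cdot b)b$. Taking the scalar product with $n$, we obtain

$$\sum_{i=1}^2\Big(2|n|^2|\partial_in|^2+4(n\cdot\partial_in)^2\Big)=0 .$$

The origin and the pair of coordinates were arbitrary, so $|n|\,|\nabla n|=0$ everywhere. Hence $|n|^2$ is constant, and then $n$ is constant. Its mean is zero, so $n=0$. Since $\mathcal D_\infty$ is dense in $\mathcal D$, the lemma follows. ∎

*Proof of Proposition 3.7.* For small $t>0$, the state $\Theta_t(\mathbf x,0)$ is smooth and has a non-zero director. By Corollary 5.2 and Lemma 5.6, it does not belong to $\mathcal N$. So some control steers it to a state whose director lies in $\mathcal C$. We concatenate the zero control on $[0,t]$ with this one. ∎

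## Appendix A. On the existence of martingale solutions

*Proof of Proposition 3.3.* We use the semi-Galerkin scheme of [14]. Let $\Pi_j$ be the projection onto the frequencies $|k|\le j$, with $j$ so large that $\Pi_jE=E$. We apply $\Pi_j$ to the velocity equation, leave the director equation unchanged, and start from $(\Pi_ju_0,e^{\Delta/j}n_0)$.

As in Lemma 2.4, there is a unique local solution $X^j$, and $|n^j|\le1$. It satisfies (3.1) with equality. By (2.1) and Lemma 2.1,

$$\frac d{dt}\|X^j-Z\|_0^2+c\|X^j\|_1^2\le C\big(1+\|X^j-Z\|_0^2\big)\quad\text{on }[0,T],$$

where $C$ depends on $\sup_{[0,T]}\|Z\|_0$. Thus the velocity stays bounded in a finite-dimensional space, and $X^j$ is global.

Uniformly in $j$, the path $X^j$ is bounded in $L^\infty(0,T;\mathcal X_0)\cap L^2(0,T;\mathcal X_1)$. By (2.2), $\frac d{dt}(X^j-Z)$ is bounded in $L^{4/3}(0,T;\mathcal X_{-1})$. By the Aubin–Lions lemma, $(X^j)$ is relatively compact in

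$$\mathcal S=C_{\rm loc}([0,\infty);\mathcal X_{-1})\cap L^2_{\rm loc}([0,\infty);\mathcal X_0),$$

uniformly for $Z$ in compact sets of paths.

Suppose that $X^j$ is driven by $Z^j$, that $Z^j\to Z$ locally uniformly, and that $X^j\to X$ in $\mathcal S$. Strong convergence in $L^2_{\rm loc}(\mathcal X_0)$ allows us to pass to the limit in the quadratic terms, so $X$ solves (2.4).

Along a subsequence, $X^j_s\to X_s$ in $\mathcal X_0$ for $s=0$ and for almost every $s$. In (3.1), the terms $\|X_t-Z_t\|_0^2$ and $\int\langle\mathbf AX,X\rangle_0$ are weakly lower semicontinuous. The cubic term vanishes by (2.3), and all other terms converge. So $X$ is a weak solution. With $Z^j=Z$ this proves the second assertion.

Now take $Z=W$. The processes $X^j$ are adapted, and the laws of $(X^j,W)$ are tight on $\mathcal S\times C_{\rm loc}([0,\infty);E)$. Itô's formula and (2.3) give

$$\frac d{dt}\mathbb E\|X^j\|_0^2+c\,\mathbb E\|X^j\|_1^2\le C,$$

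and hence

$$\sup_{t\ge0}\mathbb E\int_t^{t+1}\|X^j_s\|_1^2\,ds\le C(1+\|\mathbf x\|_0^2).\tag{A.1}$$

By the Prokhorov and Skorokhod theorems, a subsequence converges almost surely, on a new probability space, to a pair $(X,W)$. By the argument above, $X$ is almost surely a weak solution driven by $W$.

The independence of the future increments of $W$ from the past of $(X^j,W)$ passes to the limit. So $W$ is a Wiener process for the filtration generated by $(X,W)$. Finally, (A.1) holds for $X$ by Fatou's lemma, and it implies condition (2) of Definition 3.2. ∎
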